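\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Hamiltonization of the Chaplygin ball on a rotating plane at nonzero values of the area integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector field of Bizyaev, Borisov and Mamaev for the Chaplygin ball on a plane rotating with angular velocity $\Omega$ is known to be conformally Hamiltonian when the area integral $\ell$ vanishes. For every $\ell\neq0$ we construct an explicit symplectic form which makes it conformally Hamiltonian outside a compact nowhere dense set. For every ball we obtain a global representation when $|\ell/\Omega|$ is small or large. In particular, it exists when $\ell/\Omega$ exceeds the largest moment of inertia, and this bound is sharp for nonspherical balls. For physical balls whose moments differ by a factor of at most two, it exists outside one explicit interval of values of $\ell/\Omega$, and there is an obstruction at each end of this interval.
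\end{abstract}

\section{Introduction}
A change of time can bring nonholonomic equations to Hamiltonian form. This idea goes back to Chaplygin \cite{ch11}. For his ball on a fixed plane it was realized by Borisov and Mamaev \cite{bm01}, and the geometry of their bracket is explained in \cite{bal12,bol15}. Such a form is especially useful when the equations cannot be integrated, because it makes Hamiltonian perturbation theory and variational methods available.

On a rotating plane the energy is replaced by the Jacobi integral, or moving energy \cite{fasso18}; see \cite{cg24} for more general affine constraints. Bizyaev, Borisov and Mamaev \cite{bbm18} singled out an invariant subsystem for the Chaplygin ball on such a plane and observed chaos in it numerically. They asked whether it is conformally Hamiltonian.

Tsiganov \cite{ts19} answered this question affirmatively on the zero level of the area integral. On the other levels his ansatz, a bivector linear in momenta, has no solution, and for the symmetric ball he obtained a sum of two Hamiltonian vector fields with variable coefficients instead. We know of no later result on Hamiltonization of the nonzero levels. They are the subject of this note.

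\subsection{Description of the model}
Let $I=\operatorname{diag}(I_1,I_2,I_3)$, with $I_1\ge I_2\ge I_3>0$, be the central tensor of inertia. Let $d>0$ be the mass of the ball times its squared radius, and let $\Omega\neq0$. Equations (22) of \cite{bbm18} define a vector field $Z$ on $S^2\times\mathbb R^3$:
\begin{equation}\label{eqm}
\dot\g=\g\times\omega,\qquad
\dot K=\Omega\,\g\times K+(K-\Omega d\,\g)\times\omega ,
\end{equation}
where $K=(I+d)\omega-d\,(\omega,\g)\g$. It has the first integrals
\[
(K,\g)=\ell,\qquad H=\frac12(K,\omega)-\frac{K^2}{2d}
\]
and the invariant measure
\begin{equation}\label{meas}
\rho\,\dd K\,\dd\g,\qquad \rho^{-2}=1-d\,\bigl(\g,(I+d)^{-1}\g\bigr).
\end{equation}
We write $\M_\ell$ for the four-dimensional level $(K,\g)=\ell$. The ball is \emph{nonspherical} if $I_1\ne I_3$, and \emph{triaxial} if its moments are distinct. It is \emph{physical} if $I_1\le d$, which holds whenever all its mass lies inside it.

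\subsection{Hamiltonization}
We call $\M_\ell$ \emph{Hamiltonizable} if there are a smooth symplectic form $\sigma$ and a smooth nowhere vanishing function $f$, both defined on all of $\M_\ell$, such that
\begin{equation}\label{conf}
i_Z\sigma=f\,\dd H .
\end{equation}
Equivalently, $Z=f\,\mathcal P\dd H$ for a nondegenerate Poisson bivector $\mathcal P$ on $\M_\ell$. The volume form $\sigma\wedge\sigma/f$ is then invariant. We call the Hamiltonization \emph{natural} if this volume is the measure (\ref{meas}) times a function of $H$. If $Z$ has no smooth integrals on $\M_\ell$ other than functions of $H$, every Hamiltonization is natural.

Near a periodic orbit, conformally Hamiltonian representations of measure-preserving systems are provided by the general results of \cite{bol11}. Our problem is global. To state the result, put $x=\ell/\Omega$ and
\[
\varkappa=\frac12\int_0^\infty\prod_{i=1}^3\Bigl(1+t+\frac{td}{I_i}\Bigr)^{-1/2}\dd t,\qquad
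I_*=\frac{2\varkappa I_2I_3}{I_2+I_3},\qquad
I_-=\frac{I_1^2(I_1-I_3)}{2dI_3}.
\]
For a physical ball $0<I_*<I_3$.

\begin{thm}\leavevmode
\begin{enumerate}
\item For every ball and every $\ell\ne0$, the explicit form (\ref{sigma}) is symplectic and satisfies (\ref{conf}) outside a compact nowhere dense subset of $\M_\ell$.
\item For every ball, $\M_\ell$ is Hamiltonizable if $x>I_1$, if $x<-I_-$, or if $|x|$ is sufficiently small.
\item For a physical ball, $\M_\ell$ is Hamiltonizable if $0\le x\le I_*/5$. If in addition $I_1\le2I_3$, it is Hamiltonizable for all $x\notin[I_*,I_1]$.
\item If $I_3<x<I_1$, then $\M_\ell$ is not Hamiltonizable. For a triaxial ball this remains true with any other Hamiltonian in place of $H$.
\item For a nonspherical ball there is no natural Hamiltonization at $x=I_*$.
\end{enumerate}
All the Hamiltonizations in parts 1--3 are natural.
\end{thm}

Symmetric balls are included in parts 1--3. Part 1 is proved in Section 2, parts 2 and 3 in Section 3, and parts 4 and 5 in Section 4.

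Two ingredients of the construction are borrowed. The exterior derivative of a connection form multiplied by the fibre energy is Sternberg's minimal coupling form \cite{st77}. Primitives built from the Liouville form, the Levi-Civita connection form and a form on the base are used in the study of the contact property of magnetic flows \cite{ben}.

\section{Conformally Hamiltonian vector field at $(\g,K)\neq0$}

\subsection{Variables on the tangent bundle of the sphere}
Put
\[
D=d\,I^{-1},\qquad C=1+D,\qquad \varpi=\Omega d,\qquad X=d\cdot Z .
\]
The eigenvalues of $D$ are $D_1\le D_2\le D_3$. A prime denotes the derivative along $X$, and $a^\perp$ is the projection of a vector $a$ to $T_\g S^2$. Define
\[
q=(\g,D\g),\quad y=(D\g)^\perp,\quad Sa=(Da)^\perp,\quad L=1+S,\quad ja=\g\times a,
\]
where $S,L,j$ act on $T_\g S^2$. For a symmetric operator $B$ on this plane let $B^*=\tr B-B$, so that $BB^*=\det B$ and $jB=B^*j$.

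Components of tangent vectors refer to a positive orthonormal eigenbasis of $S$. The eigenvalues $s_1,s_2$ of $S$ interlace those of $D$, and $c_a=1+s_a$ are the eigenvalues of $L$. We also put
\[
e=S^{-1}y,\qquad h=q-(y,e),\qquad r=(\det L)^{-1/2}.
\]
Since $\rho^{-2}=(\g,C^{-1}\g)$, the Schur complement formula gives
\begin{equation}\label{schur}
\rho^2=1+q-(y,L^{-1}y)=r^2\det C,\qquad h=(\g,D^{-1}\g)^{-1}\in[D_1,D_3].
\end{equation}

Let $p=I\omega$ and $w=d\cdot\omega=Dp$. Then $K=Cp-(w,\g)\g$ and $(p,\g)=\ell$. We identify $\M_\ell$ with $TS^2$ by writing $p=u+\ell\g$ with $u\perp\g$, and set
\[
\bar u=u+\ell e,\qquad z=w^\perp=S\bar u,\qquad w_\g=(w,\g)=(y,u)+\ell q=(y,\bar u)+\ell h .
\]
Equations (\ref{eqm}) become
\begin{equation}\label{eqp}
\g'=jz,\qquad Cp'=p\times(w-\varpi\g)+w_\g'\,\g .
\end{equation}

Let $\nabla$ and $\Sigma$ be the Levi-Civita connection and the area form of the round sphere. Differentiating the projection $1-\g\otimes\g$, we get
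\begin{equation}\label{der}
\nabla_vS=-v\otimes y-y\otimes v,\qquad \nabla_vy=(S-q)v,\qquad \nabla\ln r=L^{-1}y .
\end{equation}
For a tangent vector $a$ write $a^\flat=(a,\dd\g)$. Then $a^\flat\wedge b^\flat=(ja,b)\Sigma$ and $i_a\Sigma=(ja)^\flat$.

We also use the metric $\langle a,b\rangle=(a,Lb)$ of the ellipsoid $C^{1/2}S^2$. Its rotation through a right angle is $J=rjL$, and its Levi-Civita connection is given by
\begin{equation}\label{conn}
L\hn_va=(C\partial_va)^\perp=L\nabla_va-(a,v)y .
\end{equation}
Put
\[
T=\tfrac12\langle u,u\rangle,\qquad \psi=\frac{\langle Ju,\hn u\rangle}{2T},\qquad \mu=\dd T\wedge\psi\wedge\Sigma .
\]
The connection form $\psi$ is defined for $u\ne0$, while $T\psi$ and $\mu$ are analytic everywhere. The volume $\mu$ is a constant multiple of (\ref{meas}), because $K^\perp=Lu+\ell y$. The Gauss map $\g\mapsto\rho C^{-1/2}\g$ of the ellipsoid has Jacobian $r\rho^2$, so the structure equation is
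\begin{equation}\label{curv}
\dd\psi=-r\rho^2\Sigma .
\end{equation}

The tangential part of (\ref{eqp}) reads
\begin{equation}\label{equ}
\g'=v=jz,\qquad L\hn_Xu=(\varpi-w_\g)ju-\ell Sv .
\end{equation}
Moreover $-2d\cdot H=(K,K-w)=2T+\ell^2(1-q)$ and $q+\tr S=\tr D$. Hence on $\M_\ell$ the function $-d\cdot H$ differs by a constant from
\begin{equation}\label{EW}
E=T+\ell W,\qquad W=\frac\ell2\tr S-\varkappa\varpi .
\end{equation}
The function $E$ is proper, and $\dd W=-\ell y^\flat$.

These formulas show that brackets of the type used in \cite{ts19} cannot work for $\ell\ne0$. If $\{\g_i,\g_k\}=0$ on $\M_\ell$, then $\{\g,E\}=0$ at $u=0$. But there $\g'=\ell jy$, and $y\not\equiv0$ for a nonspherical ball. So the coordinates $\g_i$ must not commute.

\subsection{Symplectic form and multiplier}
For $t\ge0$ put
\[
M=(1+tL)^{-1},\qquad \dd\nu=\frac{\dd t}{2\sqrt{\det(1+tC)}} .
\]
Integrals against $\nu$ are taken over $(0,\infty)$, so that $\int\dd\nu=\varkappa$. Define the operators
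\[
\Phi=\int M\,\dd\nu,\qquad \tau=\varkappa+S\Phi=\int(1+t)LM\,\dd\nu .
\]
They commute with $S$. The constant $\varkappa$ and the eigenvalues $\tau_a$ of $\tau$ satisfy
\begin{equation}\label{bounds}
\frac1{1+D_3}\le\varkappa\le\frac1{1+D_1},\qquad
0<\tau_a\le\frac12\int_0^\infty\frac{c_a\,\dd t}{(1+tc_a)^{3/2}}=1 .
\end{equation}
For the last bound we used $\det(1+tC)\ge(1+t)^2(1+tc_a)$. On $\{u\neq0\}$ consider the 1-form
\[
\alpha=\lambda-W\psi+\eta,
\]
where
\[
\lambda=(SJu)^\flat,\qquad \eta=r(j\xi)^\flat,\qquad
\xi=\frac\ell2(S^*-1)y-\varpi\Phi y .
\]

\begin{prop}\label{p1}
Let $\ell\ne0$. The 2-form
\begin{equation}\label{sigma}
\sigma_0=\dd\Bigl(\frac\alpha E\Bigr)=\frac{r\rho^2}{\ell}\,\Sigma+\dd\left(\frac{\lambda+\eta+\ell^{-1}T\psi}{E}\right)
\end{equation}
is closed and analytic on $\{E\neq0\}$, including the points where $u=0$. It satisfies
\begin{equation}\label{main}
i_Z\sigma_0=-\frac N{E^2}\,\dd H,\qquad \sigma_0\wedge\sigma_0=\frac{2N}{E^3}\,\mu,
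\end{equation}
where
\begin{equation}\label{N}
N=r\Bigl(W(\ell h-\varpi)-\varpi(\tau y,\bar u)+\tfrac12\det S\,\langle\bar u,\bar u\rangle\Bigr).
\end{equation}
\end{prop}

Both $E$ and $N$ are quadratic polynomials in $u$ with positive definite leading parts. The set $\{EN=0\}$ is therefore compact and nowhere dense, and part 1 of the Theorem follows. We begin the proof by computing $\dd\eta$.

\begin{lem}\label{l1}
$\dd\eta=r\bigl(\ell(\det S+q)-\varpi-\rho^2W\bigr)\Sigma$.
\end{lem}

\begin{proof}
We have $\dd\eta=\dv(r\xi)\Sigma$. Put
\[
\beta=q-t(y,My),\qquad \chi=1+t+t\beta,\qquad \delta=\det(1+tL).
\]
Then $\det(1+tC)=\chi\delta$, $\partial_t\beta=-|My|^2$ and $\partial_t\ln\delta=\tr(LM)$. By (\ref{der}),
\begin{equation}\label{dMy}
\nabla_v(My)=M(S-\beta)v+t(v,My)My .
\end{equation}
We take the trace, using $\tr M=2-t\tr(LM)$, and add $(\nabla\ln r,My)=1+\beta-\rho^2$. The result is
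\begin{equation}\label{divM}
r^{-1}\dv(rMy)=\chi\tr(LM)-\partial_t\chi-\rho^2 .
\end{equation}
The first two terms on the right, divided by $2\sqrt{\chi\delta}$, equal $-\partial_t\sqrt{\chi/\delta}$. The ratio $\chi/\delta$ is $1$ at $t=0$ and tends to $0$ as $t\to\infty$. Hence
\begin{equation}\label{div1}
r^{-1}\dv(r\Phi y)=1-\varkappa\rho^2 .
\end{equation}

Next, (\ref{der}) and (\ref{schur}) give
\begin{align*}
\dv(L^*y)&=|y|^2+2\det L-(1+q)\tr L,\\
(\nabla\ln r,L^*y)&=(1+q-\rho^2)\tr L-|y|^2 .
\end{align*}
Formula (\ref{divM}) at $t=0$ gives $r^{-1}\dv(ry)=\tr L-1-q-\rho^2$. As $S^*-1=L^*-2$, we obtain
\begin{equation}\label{div2}
r^{-1}\dv\bigl(r(S^*-1)y\bigr)=2(\det S+q)-\rho^2\tr S .
\end{equation}
The lemma follows from (\ref{div1}) and (\ref{div2}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
The two expressions in (\ref{sigma}) agree by (\ref{curv}) and the identity $W/E=\ell^{-1}(1-T/E)$. The second one is analytic at $u=0$. It therefore suffices to prove (\ref{main}) for $u\ne0$.

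From (\ref{equ}) we find
\begin{align}
\lambda(X)&=2Tr\det S+\ell(SJu,jy)=r\det S\,\langle u,\bar u\rangle,\label{lX}\\
\psi(X)&=r(\varpi-w_\g)-\ell\,\frac{\lambda(X)}{2T}.\label{pX}
\end{align}
By (\ref{der}), (\ref{conn}) and the definition of $\psi$,
\[
\nabla(SJu)=S\hn(Ju)-(Ju)^\flat L^{-1}y-(y,Ju)\,\dd\g,\qquad
\hn(Ju)=\frac{\dd T}{2T}Ju-\psi\,u .
\]
Since $(Ju)^\flat\wedge(L^{-1}y)^\flat=-r(y,u)\Sigma$, it follows that
\[
\dd\lambda=\frac{\dd T\wedge\lambda}{2T}+(Su)^\flat\wedge\psi+r(y,u)\Sigma .
\]
Adding $\dd(-W\psi)=\ell y^\flat\wedge\psi+r\rho^2W\Sigma$ and Lemma \ref{l1}, we get
\[
\dd\alpha=\frac{\dd T\wedge\lambda}{2T}+z^\flat\wedge\psi+r(w_\g-\varpi+\ell\det S)\Sigma .
\]
Now $\dd T=\dd E+\ell^2y^\flat$, and $\ell y^\flat\wedge\lambda=(\lambda(X)-2Tr\det S)\Sigma$ by (\ref{lX}). Together with (\ref{pX}) and $i_X\Sigma=-z^\flat$ this yields
\[
\dd\alpha=\frac{\dd E\wedge\lambda}{2T}+z^\flat\wedge\psi-\psi(X)\Sigma
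=\frac{\dd E\wedge\lambda}{2T}-i_X(\psi\wedge\Sigma).
\]
Because $E'=0$ and $\mu=\dd E\wedge\psi\wedge\Sigma$, we conclude that
\begin{equation}\label{key}
i_X\dd\alpha=-\frac{\lambda(X)}{2T}\,\dd E,\qquad \dd E\wedge\dd\alpha=i_X\mu .
\end{equation}

Consequently $i_X\sigma_0=NE^{-2}\dd E$ and $\dd E\wedge\sigma_0=E^{-1}i_X\mu$, with
\begin{equation}\label{Ndef}
N=\alpha(X)-E\,\frac{\lambda(X)}{2T}=\tfrac12\lambda(X)+rW(w_\g-\varpi)+r(\xi,z).
\end{equation}
This is the first equation in (\ref{main}). The two sides of the second equation have the same contraction with $X$. They are equal because $X\neq0$ on a dense set.

Finally, write $N/r$ as a polynomial in $\bar u$. Its constant and quadratic terms are those in (\ref{N}). The coefficient of its linear term is
\[
-\frac\ell2S^*Ly+Wy+S\xi=\frac\ell2\bigl(-S^*L+\tr S+SS^*-S\bigr)y-\varpi\tau y=-\varpi\tau y .\qedhere
\]
\end{proof}

The identities (\ref{key}) and (\ref{Ndef}) also hold at $\ell=0$. There $\dd\alpha=\dd\lambda-\varpi r\Sigma$ is a symplectic form on all of $\M_0$. Its multiplier $r\det S$ is proportional to $\rho\,(\g,I\g)$, which is the multiplier found in \cite{ts19}.

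\section{Global Hamiltonization}
Multiplying $K$ and $\Omega$ by the same nonzero constant only rescales time and $H$. We may thus normalize either $\ell=1$, $\varpi=d/x$, or $\varpi=1$, $\ell=x/d$.

If $EN$ has no zeros, $\sigma_0$ is already a natural Hamiltonization. Otherwise we modify it away from the zero section. The maximum $E_0$ of $E$ on the zero section is attained where $q=D_1$, and
\begin{equation}\label{core}
\{E\le E_0\}=\{2T\le\ell^2(q-D_1)\}.
\end{equation}

\begin{lem}\label{l2}
Let $\ell\ne0$ and $E_1\ge E_0$. The level $\M_\ell$ has a natural Hamiltonization in each of the following cases:
\begin{enumerate}
\item[(a)] $EN<0$ on $\{E\le E_1\}$, and $\lambda(X)>0$ on $\{E>E_1\}$;
\item[(b)] $EN>0$ on $\{E\le E_1\}$, and $\alpha(X)-\phi'>0$ on $\{E>E_1\}$ for some smooth function $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ and $k$ be smooth functions of $E$, and let $g(E)\neq0$ solve $\dd g/\dd E=\theta g$. In case (a) put $\phi=0$. By (\ref{key}), the closed form
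\[
\sigma=\dd(g\alpha)+gk\,\dd E\wedge\dd\phi
\]
satisfies $i_X\sigma=gF\,\dd E$ and $\dd E\wedge\sigma=g\,i_X\mu$ for $u\ne0$, where
\[
F=-\frac{\lambda(X)}{2T}-\theta\,\alpha(X)-k\phi' .
\]
As before, $\sigma\wedge\sigma=2g^2F\mu$. We shall make $F$ negative in case (a) and positive in case (b).

For $E<E_1+2\varepsilon$ take $\theta=-1/E$ and $k=0$. Then $F=N/E$ has the required sign if $\varepsilon$ is small. On a level $E=c>E_1$ take $\theta=k=0$ in case (a), and $\theta=-k$ with a large constant $k$ in case (b). The level is compact, so $F$ has the required sign on it and on nearby levels.

The function $F$ is affine in $(\theta,k)$. A partition of unity in the variable $E$ therefore joins these choices, preserving the sign of $F$ and retaining the first choice for $E\le E_1+\varepsilon$. On that region we can take $g=1/E$. Then $\sigma=\sigma_0$ there, so $\sigma$ is smooth and nondegenerate at $u=0$ as well.
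\end{proof}

Minimizing (\ref{N}) over $\bar u$ gives the basic estimate
\begin{equation}\label{min}
\frac{2N}r\ge2W(\ell h-\varpi)-\varpi^2Y,\qquad Y=\frac1{s_1s_2}\sum_a\frac{\tau_a^2y_a^2}{c_a}.
\end{equation}
For $b<D_1$ the matrix $D-b$ is positive definite, and so
\begin{equation}\label{pos}
q-b>\sum_a\frac{y_a^2}{s_a-b}.
\end{equation}

\subsection{Large values of the area integral}
\begin{prop}\label{p2}
If $x>I_1$ or $x<-I_-$, then $E>0$ and $N>0$ on $\M_\ell$.
\end{prop}

\begin{proof}
Let $\ell=1$. If $x>I_1$, then $0<\varpi<D_1$. Since $\varkappa<1$, we have $2W>s_a-\varpi>0$ for $a=1,2$, and hence $E>0$. Inequality (\ref{pos}) with $b=\varpi$ gives
\[
h-\varpi>\sum_a\frac{\varpi y_a^2}{s_a(s_a-\varpi)} .
\]
Using $\varpi<s_1,s_2$ and $\tau_a\le1<c_a$, we obtain
\[
2W(h-\varpi)>\sum_a\frac{\varpi y_a^2}{s_a}\ge\frac{\varpi^2|y|^2}{s_1s_2}\ge\varpi^2Y .
\]

If $x<-I_-$, then $\varpi<0$ and $|\varpi|(D_3-D_1)<2D_1^3$. Again $W>0$ and $E>0$. Also $Y\le(q-h)/D_1^2\le(D_3-D_1)/D_1^2$. Thus $2W(h-\varpi)>2D_1|\varpi|>\varpi^2Y$. In both cases (\ref{min}) gives $N>0$.
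\end{proof}

The forms $\sigma_0$ depend analytically on $\ell$. On these two open regions of $S^2\times\mathbb R^3$ their inverses constitute an analytic Poisson bivector of rank four with Casimir function $(K,\g)$.

\subsection{Physical balls}
\begin{prop}\label{p3}
For a physical ball, $\M_\ell$ has a natural Hamiltonization in each of the following cases:
\begin{enumerate}
\item[(i)] $0<x\le I_*/5$;
\item[(ii)] $I_1\le2I_3$ and $0\neq x<I_*$;
\item[(iii)] $0<x<I_3$, and $\varpi=d/x$ satisfies
\[
(D_1+D_2-2\varkappa\varpi)(\varpi-D_3)>4(\varpi+D_2D_3)(D_3-D_1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell=1$. We have $D_1\ge1$ and $\varkappa\le1/2$, so
\[
\varpi_*=\frac d{I_*}=\frac{D_2+D_3}{2\varkappa}>D_3 .
\]
Applying $D\ge D_1$ to the vector $\g-e$ gives $h\ge D_1(1+|e|^2)$. Hence
\[
\langle e,e\rangle=q-h+|e|^2\le q-D_1 .
\]
By (\ref{core}), $\langle u,u\rangle>\langle e,e\rangle$ on $\{E>E_0\}$, so $\lambda(X)>0$ there by (\ref{lX}). In view of Lemma \ref{l2}(a), it suffices to have $EN<0$ on $\{E\le E_0\}$. On this set the Cauchy--Schwarz inequality and $0<\tau S\le L$ give
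\begin{equation}\label{cs}
|(\tau y,\bar u)|\le2(q-D_1),\qquad \langle\bar u,\bar u\rangle\le4(q-D_1).
\end{equation}

(i) Here $\varpi=n\varpi_*$ with $n\ge5$, and
\[
-2W=(n-1)(D_2+D_3)+q-D_1>n(q-D_1),\qquad \varpi-h>\frac{n-1}n\varpi .
\]
Thus $E_0<0$ and $W(h-\varpi)>2\varpi(q-D_1)$. By (\ref{N}) and (\ref{cs}), $N>0$ on $\{E\le E_0\}$.

(ii) We show that $N>0$ everywhere. Put $b=1+D_1\ge2$, so that $c_a\le2b$. Then
\[
\det(1+tC)\ge(1+tb)^2(1+tc_a),\qquad
\frac{1+t}{1+tb}\le\frac1b+\frac{1-1/b}{\sqrt{1+tc_a}} .
\]
Integration gives $\tau_a\le\frac1b+\frac12(1-\frac1b)\le\frac34$. The function $(s-D_1)/(s+s^2)$ increases on $[D_1,2D_1]$, so it is at most $1/(2+4D_1)$ there. Passing to the limit $D_1$ in (\ref{pos}), we get
\[
Y\le\frac9{16}\cdot\frac{q-D_1}{2D_1(1+2D_1)}\le\frac{q-D_1}{(1+2D_1)^2}.
\]
On the other hand $1/\varpi<1/\varpi_*$. With $\zeta=D_3/\varpi_*$ this implies
\[
\frac{2W(h-\varpi)}{\varpi^2}=\Bigl(2\varkappa-\frac{\tr S}\varpi\Bigr)\Bigl(1-\frac h\varpi\Bigr)
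>(q-D_1)\frac{\zeta(1-\zeta)}{D_3}.
\]
Since $\varkappa\le\zeta\le\frac43\varkappa$, the bounds (\ref{bounds}) place $\zeta$ between $1/(1+2D_1)$ and $2/3\le 2D_1/(1+2D_1)$. Therefore $\zeta(1-\zeta)/D_3\ge(1+2D_1)^{-2}$, and $N>0$ by (\ref{min}).

If $x<0$, then $W>0$, so $E>0$ and $\sigma_0$ itself is a Hamiltonization. If $x>0$, then $W<0$, so $E_0<0$ and Lemma \ref{l2}(a) applies.

(iii) Now $\varpi>D_3$ and $2W\ge D_1+D_2-2\varkappa\varpi>0$, so $E>0$. On $\{E\le E_0\}$ formulas (\ref{N}) and (\ref{cs}) give
\[
\frac{2N}r\le-(D_1+D_2-2\varkappa\varpi)(\varpi-D_3)+4(\varpi+D_2D_3)(D_3-D_1)<0 .\qedhere
\]
\end{proof}

For a spherical ball condition (iii) says exactly that $I_*<x<I_3$. So for nearly spherical physical balls the two obstructions of Section 4 are separated by Hamiltonizable levels.

\subsection{Small values of the area integral}
For strongly anisotropic balls $N$ need not be positive, and we need a nontrivial function $\phi$ in Lemma \ref{l2}. Put
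\[
\phi=(Ju,\tau y),\qquad G=N+\tfrac12\lambda(X)-\phi' .
\]

\begin{lem}\label{l3}
At $\ell=0$ the function $G-r\varkappa\varpi^2$ is a positive definite quadratic form in $u$.
\end{lem}

\begin{proof}
We have $\phi=\int(1+t)\langle Ju,My\rangle\,\dd\nu$ and $v=jSu$. Formulas (\ref{equ}), (\ref{conn}) and (\ref{dMy}) give
\[
J\hn_Xu=r\bigl((y,u)-\varpi\bigr)u,\qquad
L\hn_v(My)=LM(S-\beta)v-(v,My)My .
\]
Also $N=r\varkappa\varpi^2-r\varpi(\tau y,u)+\frac12\lambda(X)$ and $\lambda(X)=(Ju,Sv)$. The terms of $G$ that are linear in $\varpi$ cancel, and
\[
G=r\varkappa\varpi^2+\bigl(Ju,(1-\tau)Sv\bigr)+r\int(1+t)Q\,\dd\nu,
\]
where
\[
rQ=\beta\,(Ju,LMv)+(Ju,My)(v,My)-r(y,u)(u,LMy).
\]
In components, $Ju=r(-c_2u_2,c_1u_1)$ and $v=(-s_2u_2,s_1u_1)$. The second term of $G$ is thus nonnegative by (\ref{bounds}).

Let $m_a=(1+tc_a)^{-1}$. Then $\beta=h+(1+t)\sum_am_ay_a^2/s_a$, and expanding $Q$ gives
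\begin{align*}
Q={}&h\,c_1c_2\,(m_2s_1u_1^2+m_1s_2u_2^2)
+\frac{(1+t)c_1c_2}{s_1s_2}\,(s_1m_2y_2u_1-s_2m_1y_1u_2)^2\\
&+m_1m_2\,(c_1s_2y_1^2u_1^2+c_2s_1y_2^2u_2^2)
+c_1s_1m_2^2y_2^2u_1^2+c_2s_2m_1^2y_1^2u_2^2 .
\end{align*}
The first term is positive definite and the others are nonnegative.
\end{proof}

\begin{prop}\label{p4}
For every ball there is $\varepsilon>0$ such that $\M_\ell$ has a natural Hamiltonization whenever $|x|<\varepsilon$.
\end{prop}

\begin{proof}
Let $\varpi=1$. The case $\ell=0$ was covered at the end of Section 2. At $\ell=0$ and $u=0$ we have $N=r\varkappa>0$. Choose $T_0>0$ so that $N>0$ on $\{T\le T_0\}$ for all small $|\ell|$. By (\ref{lX}), $\lambda(X)>0$ wherever $2T>\ell^2\langle e,e\rangle$. Note also that $\ell W=-\varkappa\ell+O(\ell^2)$.

For small $\ell>0$ take $E_1=-\varkappa\ell/2>E_0$. On $\{E\le E_1\}$ we have $E<0$ and $T\le T_0$. On $\{E>E_1\}$ we have $T>\varkappa\ell/4$, so $\lambda(X)>0$. Lemma \ref{l2}(a) applies.

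For small $\ell<0$ we have $\ell W>0$, and we take $E_1=T_0>E_0$. Then $EN>0$ on $\{E\le E_1\}$. On $\{E>E_1\}$ we have $T>T_0/2$, so $\lambda(X)>0$. The function $G$ is a quadratic polynomial in $u$ whose coefficients are continuous in $(\g,\ell)$. By Lemma \ref{l3} and compactness of $S^2$, it is positive everywhere for small $|\ell|$. Now (\ref{Ndef}) gives
\[
\alpha(X)-\phi'=G+\ell W\,\frac{\lambda(X)}{2T}>0\qquad\text{on }\{E>E_1\},
\]
and Lemma \ref{l2}(b) applies.
\end{proof}

Propositions \ref{p2}--\ref{p4} prove parts 2 and 3 of the Theorem.

\section{Obstructions to Hamiltonization}

\subsection{Equilibria}
\begin{prop}\label{p5}
If $I_3<x<I_1$, then $\M_\ell$ is not Hamiltonizable. If the ball is also triaxial, $\M_\ell$ contains a point near which $Z$ is not conformally Hamiltonian for any symplectic form and any Hamiltonian. For a triaxial ball the levels $x=I_1$ and $x=I_3$ are not Hamiltonizable either.
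\end{prop}

\begin{proof}
In terms of $\tilde\omega=\omega-\Omega\g$, equations (\ref{eqp}) are
\[
\dot\g=\g\times\tilde\omega,\qquad
(I+d-d\,\g\otimes\g)\,\dot{\tilde\omega}=\Omega R\tilde\omega+I\tilde\omega\times\tilde\omega,
\]
where $Ra=I\g\times a-(I+d)(\g\times a)$. The matrix on the left is positive definite. The sphere $\tilde\omega=0$ consists of equilibria, and $x=(\g,I\g)$ on it.

Let $I_3<x<I_1$. We can choose such an equilibrium in $\M_\ell$ with $\g_1\g_2\g_3\ne0$. At this point $u=\Omega(I\g)^\perp\ne0$. So $\dd H\neq0$ while $Z=0$, which contradicts (\ref{conf}).

In the principal axes
\[
R=\begin{pmatrix}
0&\g_3(d+I_1-I_3)&-\g_2(d+I_1-I_2)\\
-\g_3(d+I_2-I_3)&0&\g_1(d+I_2-I_1)\\
\g_2(d+I_3-I_2)&-\g_1(d+I_3-I_1)&0
\end{pmatrix},
\]
and
\[
\det R=2\g_1\g_2\g_3\,(I_1-I_2)(I_2-I_3)(I_1-I_3).
\]
For a triaxial ball, the linearization of $Z$ at the chosen equilibrium therefore has exactly three nonzero eigenvalues, counted with multiplicity. The same is true on $\M_\ell$, since $(K,\g)$ is an integral. But the linearization of a conformally Hamiltonian field at an equilibrium is infinitesimally symplectic, so its nonzero eigenvalues come in opposite pairs. This proves the second assertion.

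Finally, let $x=I_1$ or $x=I_3$ for a triaxial ball. Take the equilibrium with $\g$ along the corresponding axis. It is a nondegenerate critical point of $E=T-\ell^2q/2+\mathrm{const}$, so (\ref{conf}) would make the linearization on $\M_\ell$ invertible. However, the linearization vanishes on the tangent plane to the sphere of equilibria, and this plane is tangent to $\M_\ell$.
\end{proof}

For a triaxial ball the same count of eigenvalues excludes a conformally Hamiltonian representation on $S^2\times\mathbb R^3$ with any Poisson bivector of constant rank, whatever its Casimir functions.

\subsection{Period of the symplectic form}
\begin{prop}\label{p6}
A nonspherical ball has no natural Hamiltonization at $x=I_*$.
\end{prop}

\begin{proof}
Let $\ell=1$. Then $W=-(q-D_1)/2$ and $E_0=0$. Suppose that $\sigma$ is symplectic, $i_X\sigma=f\,\dd E$, and $\sigma\wedge\sigma=2fg\mu$, where $g$ is constant on the levels of $E$. The function $g$ is continuous and never vanishes. Contraction with $X$ gives
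\begin{equation}\label{flux}
\dd E\wedge\sigma=g\,i_X\mu .
\end{equation}

At $u=0$ we have $\dd E=-y^\flat=i_X\Sigma$. Evaluate (\ref{flux}) there on two vectors tangent to the fibre of $TS^2$ and one further vector. We find that, on the tangent plane to the fibre, $\sigma$ equals $g$ times the area form $\dd T\wedge\psi$, provided $y\ne0$. The ball is nonspherical, so $y\ne0$ on a dense subset of the sphere. By continuity the conclusion holds along the whole zero section.

Take as poles the points $\pm(1,0,0)$, where $W=0$. For $c>0$, lift every meridian to the level $E=c$ by taking $u$ to be a positive multiple of its tangent vector. The lifts form a cylinder $\mathcal C_c$. Its boundary consists of the circles $T=c$ in the fibres over the poles.

Let $B_c^\pm$ be the discs $T\le c$ in these fibres, oriented by $\dd T\wedge\psi$. The meridional field has index $+1$ at both poles. Hence, for a suitable orientation of the cylinder, $\mathcal C_c+B_c^++B_c^-$ is a cycle. The integral of $\sigma$ over this cycle does not depend on $c$.

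By (\ref{key}) and (\ref{flux}), $\sigma=g\,\dd\alpha$ on the regular level $E=c$. The form $\alpha$ vanishes on the boundary circles, because $\lambda$ and $\eta$ vanish on fibres and $W=0$ at the poles. Stokes' theorem gives $\int_{\mathcal C_c}\sigma=0$. The integral over the cycle is therefore
\[
\int_{B_c^+}\sigma+\int_{B_c^-}\sigma=4\pi c\,g|_{E=0}+o(c)\qquad(c\to0).
\]
This is not constant in $c$, a contradiction.
\end{proof}

This completes the proof of the Theorem.

\section{Conclusion}
The condition $(\g,K)=0$ in the Hamiltonization of \cite{ts19} can be removed by allowing the components of $\g$ not to commute and the multiplier to depend on the momenta. The form (\ref{sigma}) does this on a dense part of every nonzero level, and globally for $\ell/\Omega>I_1$. For a physical triaxial ball with $I_1\le2I_3$, the segment $[I_*,I_1]$ is exactly the smallest interval containing all values of $\ell/\Omega$ without a natural Hamiltonization.

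The classification of levels is not complete. Inside $(I_*,I_3)$ we have only the sufficient condition of Proposition \ref{p3}(iii), and at $I_*$ we exclude only natural Hamiltonizations. For physical balls with $I_1>2I_3$, our estimates also leave open $(I_*/5,I_*)$ and a part of $[-I_-,0)$. Lemma \ref{l2} gives sufficient inequalities that can be tested in these ranges.

\end{document}
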